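\documentclass[a4paper,12pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{The optimal range of regularity estimates\\ for infinite dimensional Kolmogorov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P_t$ be the transition semigroup of a semilinear parabolic stochastic evolution equation with multiplicative noise. Andersson, Hefter, Jentzen, and Kurniawan estimated the $k$-th derivative of $P_t\varphi$ by negative Sobolev-type norms of orders $\delta_1,\dots,\delta_k$, under the condition $\sum_i\delta_i<1/2$. We determine all exponents for which such an estimate holds, together with the exact growth of the constant in the state variable. The threshold for $\sum_i\delta_i$ is $1$, and no additional smoothness is needed to reach it. The characterization covers derivatives of every order and includes all endpoint cases, both for general analytic semigroups and for self-adjoint ones. The same range is obtained uniformly for mollified equations with rough coefficients, among them the stochastic heat equation with Nemytskii coefficients and space-time white noise.
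\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the derivatives of the generalized solution $(P_t\varphi)(x)=\E[\varphi(X^x_t)]$ of the Kolmogorov equation associated with the stochastic evolution equation
\begin{equation}\label{eq:SEE}
dX^x_t=[AX^x_t+F(X^x_t)]\,dt+B(X^x_t)\,dW_t,\qquad X^x_0=x
\end{equation}
(see, e.g., Da Prato \& Zabczyk~\cite{DZ02}). The operator $A$ regularizes these derivatives, so that they can be estimated by weak norms of their arguments. Such estimates are a basic tool in the weak error analysis of numerical schemes (see, e.g., Debussche~\cite{D11} and Br\'ehier \& Debussche~\cite{BD}). Theorem~\ref{thm:intro} says exactly how weak the norms may be.

To state it, we write $C^n_b$ for the $n$-times continuously Fr\'echet differentiable maps whose derivatives of orders $1,\dots,n$ are bounded. The maps themselves may grow linearly. For given $n\in\N$, a \emph{system} consists of non-trivial separable real Hilbert spaces $H$ and $U$, the generator $A$ of a strongly continuous analytic semigroup on $H$, and coefficients $F\in C^n_b(H,H)$ and $B\in C^n_b(H,HS(U,H))$. We put $\|u\|_{H_{-\delta}}=\|(\eta-A)^{-\delta}u\|_H$, where $\eta\in\R$ exceeds the spectral bound of $A$.

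\begin{theorem}\label{thm:intro}
Let $T\in(0,\infty)$, $n\in\N$, $k\in\{1,\dots,n\}$, and $\kappa,\delta_1,\dots,\delta_k\in[0,\infty)$. Put $\sigma=\sum_i\delta_i$ and $\mu=\max_i\delta_i$, and for every system let
\begin{equation}\label{eq:S}
\cS=\sup_{\varphi\in C^n_b(H,\R)\setminus\{0\}}\ \sup_{\substack{x\in H\\ t\in(0,T]}}\ \sup_{u_1,\dots,u_k\in H\setminus\{0\}}
\frac{t^{\sigma}\,|(P_t\varphi)^{(k)}(x)(u_1,\dots,u_k)|}
{\|\varphi\|_{C^n_b}\,(1+\|x\|_H)^{\kappa}\prod_{i}\|u_i\|_{H_{-\delta_i}}}.
\end{equation}
Then
\begin{enumerate}[(i)]
\item\label{it:general} $\cS$ is finite for every system if and only if
\[
\sigma<1,\qquad \big(k<n\ \text{ or }\ \mu<\tfrac12\big),\qquad \kappa\ge2\sigma-1,\qquad(\sigma,\kappa)\ne(\tfrac12,0),
\]
\item\label{it:sa} $\cS$ is finite for every system with self-adjoint $A$ if and only if
\[
\sigma\le1,\qquad \mu<1,\qquad \big(k<n\ \text{ or }\ \mu\le\tfrac12\big),\qquad \kappa\ge2\sigma-1,
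\]
\item\label{it:bounded} within the class of systems with bounded $B$, items~\eqref{it:general} and~\eqref{it:sa} hold with all conditions involving $\kappa$ deleted. In particular, one may then take $\kappa=0$.
\end{enumerate}
The systems which prove necessity have coefficients in $\bigcap_{m\in\N}C^m_b$.
\end{theorem}

For $k=n$ and $\kappa=0$ the conditions in item~\eqref{it:general} reduce to $\sigma<1/2$. Sufficiency in this case is item~(iv) of Theorem~1.1 in Andersson, Hefter, Jentzen \& Kurniawan~\cite{AHJK}. Theorem~\ref{thm:intro} shows that the barrier $\sigma=1/2$ is caused only by the growth of $B$. Under the hypotheses of~\cite{AHJK} the estimate holds whenever $\mu<1/2$ and $\sigma<1$. For $\sigma>1/2$ the price is the factor $(1+\|x\|_H)^{2\sigma-1}$, which is absent if $B$ is bounded. With one more derivative the restriction on $\mu$ disappears too. Corollary~\ref{cor:lip} extends the Lipschitz estimate, item~(v) of Theorem~1.1 in~\cite{AHJK}, in the same way.

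The sufficiency part of Theorem~\ref{thm:intro} is a special case of Theorem~\ref{thm:main} below, in which the constants depend only on weak norms of $F$ and $B$. This gives the range $\sigma<1$ for the mollified equations of~\cite[Section~4]{AHJK}, uniformly in the mollification parameter (Corollary~\ref{cor:moll}). When $B$ is measured in $HS(U,H_{-\beta})$, the critical growth exponent turns out to be
\begin{equation}\label{eq:kappa}
\kappa_\beta(\sigma)=\sum_{l=0}^\infty\big(2\sigma(2\beta)^l-1\big)^+\qquad(0^0=1).
\end{equation}
For $\beta\ge1/4$ there are finitely many $\sigma$ for which we do not decide whether $\kappa=\kappa_\beta(\sigma)$ itself is allowed. This does not affect Theorem~\ref{thm:intro}, where $\beta=0$.

We next relate these results to the literature. The proof in~\cite{AHJK} estimates moments of the derivative processes of~\eqref{eq:SEE}, following Andersson et al.~\cite{AJKW}. Hefter, Jentzen \& Kurniawan~\cite{HJK17} showed that these moment estimates fail for $\sigma>1/2$, so any improvement has to use cancellation in the expectation. For additive noise the range $\sigma<1$ is classical (cf.~\cite{D11}). For multiplicative noise the closest work is Br\'ehier \& Debussche~\cite{BD}. They treat the stochastic heat equation on an interval with bounded Nemytskii coefficients of class $C^3$. By Malliavin calculus they reach $\delta_1<1$ for $k=1$ and $\delta_1,\delta_2<1/2$ for $k=2$, and they raise the question of higher derivatives. For that equation, and for test functions with bounded derivatives, Corollary~\ref{cor:nem} gives these ranges with $C^2$ data, the whole triangle $\delta_1+\delta_2<1$ with $C^3$ data, and the corresponding estimates of all orders. Estimates for derivatives of low order have recently been obtained for equations with jumps~\cite{CHLW} and with superlinear drifts~\cite{ZZC,ZZLC}. Such equations are not considered here.

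The idea of exploiting cancellation in the expectation is taken from~\cite{BD}, but we implement it without Malliavin calculus. We telescope along the solution of the Kolmogorov equation, as is customary in weak error analysis, using the geometric time grid $2^{-l}t$. The critical terms are then covariances of two short-time fluctuations. They can be controlled by the estimate with a smaller value of $\sigma$, and a finite induction closes the argument. The counterexamples in Section~\ref{sec:counter} are explicitly solvable. At the endpoints they use two classical devices: triangular truncation (cf.~\cite{KP}) and semigroups that are diagonal in a conditional basis (cf.~\cite{BC,LM,Haak}).

\subsection{Notation}

For Banach spaces $V_1,V_2$ let $\|f\|_{C^n_b(V_1,V_2)}=\|f(0)\|+\sum_{j=1}^n\sup_x\|f^{(j)}(x)\|$. The space $\Lip^{n}(V_1,V_2)$ consists of those $f\in C^n_b(V_1,V_2)$ for which $f^{(n)}$ is Lipschitz continuous. Its norm is $\|f\|_{C^n_b}$ plus this Lipschitz constant. We write $\gamma(U,V_1)$ for the $\gamma$-radonifying operators, which are the Hilbert--Schmidt operators when $V_1$ is a Hilbert space. The set of partitions of a finite set $I$ is denoted by $\Pi(I)$. For exponents $\delta_1,\dots,\delta_k\ge0$ we always write $\sigma=\sum_i\delta_i$ and $\mu=\max_i\delta_i$.

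\subsection{Setting}\label{sec:setting}

Sections~\ref{sec:aux} and~\ref{sec:main} use the following setting. Let $T,L\in(0,\infty)$, $n\in\N$, $\varrho\in[0,1]$, $\beta\in[0,\frac12)$, and put
\[
\alpha=\tfrac12+\beta,\qquad\theta=\tfrac12-\beta=1-\alpha .
\]
Let $H,U$ be non-trivial separable real Hilbert spaces, let $W$ be a cylindrical Wiener process on $U$ with respect to a normal filtration, and let $S_t=e^{tA}$ be a strongly continuous analytic semigroup on $H$.

Let $E$ be a separable Banach space of martingale type~$2$, continuously embedded in $H$, on which $S$ restricts to a strongly continuous analytic semigroup. Except in Corollary~\ref{cor:nem} we only need $E=H$. Let $\eta$ exceed the spectral bounds of $A$ on $H$ and on $E$. Let $E_{-b}$ be the completion of $E$ in the norm $|u|_b=\|(\eta-A)^{-b}u\|_E$, and put
\[
|u|=|u|_0,\qquad M(x)=(1+|x|)^\varrho .
\]
For $E$-valued random variables we write $\|\xi\|_{p,b}=(\E|\xi|_b^p)^{1/p}$ and $\|\xi\|_p=\|\xi\|_{p,0}$.

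Let $F\in C^n_b(H,E)$ and $B\in C^n_b(H,\gamma(U,E))$ satisfy, for all $x\in E$,
\begin{equation}\label{eq:L}
\|F\|_{C^n_b(E,E_{-\alpha})}+\|B\|_{C^n_b(E,\gamma(U,E_{-\beta}))}\le L,\qquad
\|B(x)\|_{\gamma(U,E_{-\beta})}\le L\,M(x).
\end{equation}
For $\varrho=1$ the second inequality follows from the first. Let $X^x$ be the mild solution of~\eqref{eq:SEE}. Constants $C$ may depend on $T,L,n,\varrho,\beta,E,A,\eta$ and on the exponents under discussion. They depend on $F$ and $B$ only through~$L$.

\section{Auxiliary estimates for the derivative processes}\label{sec:aux}

We take the differentiability of $P_t\varphi$ from the literature.

\begin{proposition}[{\cite[Theorem~3.3, items~(i)--(v)]{AHJK}}]\label{prop:chain}
Let $k\le n$, $x\in H$, and $\bu=(u_1,\dots,u_k)\in H^k$. There are unique predictable $H$-valued processes $Y^I=Y^I(x,\bu)$, $\emptyset\ne I\subseteq\{1,\dots,k\}$, with moments of all orders bounded on $[0,T]$, such that $Y^{\{i\}}_s=S_su_i+Z^{\{i\}}_s$ and $Y^I_s=Z^I_s$ for $\#I\ge2$, where
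\begin{equation}\label{eq:Z}
Z^I_s=\sum_{\varpi\in\Pi(I)}\int_0^sS_{s-r}\Big[F^{(\#\varpi)}(X^x_r)(Y^J_r)_{J\in\varpi}\,dr+B^{(\#\varpi)}(X^x_r)(Y^J_r)_{J\in\varpi}\,dW_r\Big].
\end{equation}
For $\psi\in C^n_b(H,\R)$ and $s\in[0,T]$ one has $P_s\psi\in C^n_b(H,\R)$ and
\begin{equation}\label{eq:chain}
(P_s\psi)^{(k)}(x)\bu=\sum_{\varpi\in\Pi(\{1,\dots,k\})}\E\big[\psi^{(\#\varpi)}(X^x_s)(Y^I_s)_{I\in\varpi}\big].
\end{equation}
\end{proposition}

If $x,u_1,\dots,u_k\in E$, the mild equations show that these processes take values in $E$ and have bounded moments there. By uniqueness, $X$ and $(X,Y^{\{1\}},\dots,Y^{\{k\}})$ are time-homogeneous Markov processes (cf.~\cite[Section~9.2]{DZ14}).

We use three standard facts. First, for $0\le b\le b'\le1$ and $0<s\le\max\{T,1\}$,
\begin{equation}\label{eq:smooth}
|u|_{b'}\le C|u|_b,\qquad|S_su|_b\le Cs^{b-b'}|u|_{b'},\qquad|u-S_su|_{b'}\le Cs^{b'-b}|u|_b .
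\end{equation}
Second, let $p\ge2$, let $\Phi,\Psi$ be predictable, and let $a(r)$ bound the norms of $\Phi_r$ in $L^p(\Omega;E_{-\alpha})$ and of $\Psi_r$ in $L^p(\Omega;\gamma(U,E_{-\beta}))$. Then~\eqref{eq:smooth} and the Burkholder inequality (see~\cite[Section~4]{NVW}) give
\begin{align}
\Big\|\int_0^sS_{s-r}\Phi_r\,dr\Big\|_{p,b}&\le C\int_0^s(s-r)^{b-\alpha}a(r)\,dr&&(0\le b\le\alpha),\label{eq:det}\\
\Big\|\int_0^sS_{s-r}\Psi_r\,dW_r\Big\|_{p,b}^2&\le C\int_0^s(s-r)^{2b-2\beta}a(r)^2\,dr&&(0\le b\le\beta).\label{eq:sto}
\end{align}
Put $(Kf)(s)=\int_0^s(s-r)^{-\alpha}f(r)\,dr$. By the Cauchy--Schwarz inequality and $2\beta\le\alpha$, the squared $\|\cdot\|_p$-norms of both integrals are at most $CK(a^2)(s)$. Third, bounded measurable functions $f,f_0\ge0$ on $[0,T]$ satisfy $K(Kf)\le CKf$ and
\begin{equation}\label{eq:gronwall}
f\le f_0+cKf\quad\Longrightarrow\quad f\le f_0+C_c\,Kf_0
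\end{equation}
(see Henry~\cite[Lemma~7.1.1]{Henry}). For $u\in E$ we define $g_s(u)\ge0$ by
\[
g_s(u)^2=|S_su|^2+\int_0^s(s-r)^{-\alpha}|S_ru|^2\,dr .
\]

\begin{lemma}[Short-time estimates]\label{lem:short}
Let $p\ge2$, $s\in(0,T]$, $k\le n$, $x,u_1,\dots,u_k\in E$, and $i\in I\subseteq\{1,\dots,k\}$. Then
\begin{enumerate}[(i)]
\item\label{it:Y} $\|X^x_s\|_p\le C(1+|x|)$ and $\|Y^I_s\|_p\le Cg_s(u_i)\prod_{j\in I\setminus\{i\}}|u_j|\le C\prod_{j\in I}|u_j|$,
\item\label{it:X} $\|X^x_s-\E X^x_s\|_{p,\beta}\le Cs^{1/2}M(x)$,
\item\label{it:Z} $\|Z^I_s\|_{p,b}\le Cs^{\theta+b}\prod_{j\in I}|u_j|$ for $b\in[0,\beta]$, and
\item\label{it:EZ} $|\E Z^I_s|_b\le Cs^{\theta+b}\prod_{j\in I}|u_j|$ for $b\in[0,\alpha]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f(s)=\|X^x_s\|_p^2$ satisfies $f\le C(1+|x|^2)+CKf$, so~\eqref{eq:gronwall} gives the first bound. In particular,
\begin{equation}\label{eq:M}
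\E[M(X^x_s)^q]\le CM(x)^q\qquad\text{for every }q\ge0 .
\end{equation}
We prove the bound on $Y^I$ by induction on $\#I$, for all $p$ at once. Note that $g_s(u)\le C|u|$. By multilinearity we may assume $|u_j|=1$ for $j\ne i$. For a partition $\varpi\ne\{I\}$, H\"older's inequality and the induction hypothesis bound the $L^p$-norm of $\prod_{J\in\varpi}|Y^J_r|$ by $Cg_r(u_i)$. Hence $f(s)=\|Y^I_s\|_p^2$ satisfies
\[
f\le C|S_\cdot u_i|^2+CK\big(g_\cdot(u_i)^2\big)+CKf\le Cg_\cdot(u_i)^2+CKf .
\]
Now~\eqref{eq:gronwall} yields $f\le Cg_\cdot(u_i)^2$, which proves item~\eqref{it:Y}.

The process $X^x_s-\E X^x_s$ is the sum of the integrals in~\eqref{eq:det} and~\eqref{eq:sto} with $\Phi_r=F(X^x_r)-\E F(X^x_r)$ and $\Psi_r=B(X^x_r)$. By~\eqref{eq:L} and~\eqref{eq:M} we may take
\[
a(r)=2L\|X^x_r-\E X^x_r\|_p+CM(x).
\]
The case $b=0$ and~\eqref{eq:gronwall} give $a\le CM(x)$. The case $b=\beta$ then gives item~\eqref{it:X}.

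For the integrands in~\eqref{eq:Z}, item~\eqref{it:Y} allows $a=C\prod_{j\in I}|u_j|$. Thus~\eqref{eq:det} and~\eqref{eq:sto} imply item~\eqref{it:Z}. Since the stochastic integral has mean zero, \eqref{eq:det} alone implies item~\eqref{it:EZ}.
\end{proof}

\begin{lemma}[Square sums]\label{lem:g}
Let $u\in E$, $t\in(0,T]$, and $s_l=2^{-l}t$. Then
\begin{enumerate}[(i)]
\item $g_t(u)\le Ct^{-\delta}|u|_\delta$ for $\delta\in[0,\frac12)$, and
\item if $E=H$ and $A$ is self-adjoint,
\[
\sum_{l\ge0}s_l^{2\delta}|S_{s_l}u|^2\le C|u|_\delta^2\quad(\delta>0),\qquad
\sum_{l\ge0}s_l^{2\delta}g_{s_l}(u)^2\le C|u|_\delta^2\quad(0<\delta\le\tfrac12).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\delta<1/2$ we obtain from~\eqref{eq:smooth} that
\begin{equation}\label{eq:gtail}
\int_0^s(s-r)^{-\alpha}|S_ru|^2\,dr\le Cs^{\theta-2\delta}|u|_\delta^2 .
\end{equation}
This proves the first item. Now let $A$ be self-adjoint. The first sum is bounded by the spectral theorem, because $\sup_{\lambda>0}\sum_{l\in\mathbb Z}(2^l\lambda)^{2\delta}\exp(-2^{l+1}\lambda)<\infty$. The spectral theorem also gives $\int_0^T|S_ru|^2\,dr\le C|u|_{1/2}^2$. Using this on $(0,s/2)$ and~\eqref{eq:smooth} on $(s/2,s)$ extends~\eqref{eq:gtail} to $\delta=1/2$. As $\sum_ls_l^\theta\le C$, the bound on the second sum follows.
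\end{proof}

\section{Regularity of transition semigroups in the full range of exponents}\label{sec:main}

The function $\kappa_\beta$ in~\eqref{eq:kappa} is continuous, vanishes on $[0,\frac12]$, increases strictly on $[\frac12,1]$, and satisfies
\begin{equation}\label{eq:rec}
\kappa_\beta(\tau)=2\tau-1+\kappa_\beta(2\beta\tau)\qquad(\tau\ge\tfrac12).
\end{equation}
It is affine near every point of $(0,1)$ outside the finite set
\[
\cE_\beta=\{\sigma\in[0,1]\colon 2\sigma(2\beta)^l=1\text{ for some }l\in\N_0\}\subseteq[\tfrac12,1].
\]
Let $\cG_\beta$ be the set of all $(\sigma,\kappa)\in[0,1]\times[0,\infty)$ such that $\kappa\ge\kappa_\beta(\sigma)$, with strict inequality if $\sigma\in\cE_\beta$. For $\beta<1/4$ we simply have $\cE_\beta=\{\frac12\}$ and $\kappa_\beta(\sigma)=(2\sigma-1)^+$ on $[0,1]$.

Our aim is the estimate
\begin{equation}\label{eq:goal}
|(P_t\varphi)^{(k)}(x)\bu|\le C\,\|\varphi\|_{C^n_b(E,\R)}\,t^{-\sigma}M(x)^\kappa\prod_{i=1}^k|u_i|_{\delta_i}
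\end{equation}
for all $\varphi\in C^n_b(H,\R)$, $t\in(0,T]$, $x\in E$, and $\bu\in E^k$. For $\sigma\in[0,1)$ let $\mathbf R(\sigma)$ denote the following statement:
\begin{quote}
Estimate~\eqref{eq:goal} holds for all $k\le n$, all $\kappa$ with $(\sigma,\kappa)\in\cG_\beta$, and all $\delta_1,\dots,\delta_k\ge0$ with sum $\sigma$, provided that $k<n$ or $\mu<1/2$.
\end{quote}
Statement $\mathbf R(0)$ follows from~\eqref{eq:chain} and Lemma~\ref{lem:short}\eqref{it:Y}. In the next two lemmas we fix $\varphi$ with $\|\varphi\|_{C^n_b(E,\R)}\le1$ and write $v_t=P_t\varphi$.

\begin{lemma}[One time step]\label{lem:step}
Let $\tau\in(0,1]$, $\kappa\ge0$, and $b=(\tau-\theta)^+$. Assume that $\mathbf R(\sigma')$ holds for all $\sigma'\le b$, and that $\tau\le1/2$ or $(\tau,\kappa)\in\cG_\beta$. Let $k\le n$ and $m\ge1$, let $I_1,\dots,I_m$ be disjoint non-empty subsets of $\{1,\dots,k\}$, let $J$ be the complement of their union, and assume that $j=m+\#J\le n-1$. Then, for $r,s\in(0,T]$, $x\in E$, and $\bu\in E^k$,
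\begin{equation}\label{eq:step}
\Big|\E\Big[v_r^{(j)}(X^x_s)\big(Z^{I_1}_s,\dots,Z^{I_m}_s,(S_su_i)_{i\in J}\big)\Big]\Big|\le Cr^{-b}s^\tau M(x)^\kappa\prod_{i=1}^k|u_i| .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $|u_i|=1$ for all $i$. Every argument of the multilinear form in~\eqref{eq:step} then has moments bounded by constants. We use H\"older's inequality and~\eqref{eq:M} without further mention.

If $\tau\le1/2$, then $b\le\beta<1/2$. We apply $\mathbf R(b)$ with exponents $(b,0,\dots,0)$ and no weight. By Lemma~\ref{lem:short}\eqref{it:Z}, the left side of~\eqref{eq:step} is at most $Cr^{-b}s^{\theta+b}$. This suffices because $\theta+b\ge\tau$.

For the rest of the proof let $\tau>1/2$, and put
\[
\nu=2\tau-1\in(0,1],\qquad\sigma'=2\beta\tau=\beta+\beta\nu,\qquad\kappa'=\kappa-\nu .
\]
Then $b-\sigma'=\theta\nu>0$, so $\mathbf R(\sigma')$ is available and $r^{-\sigma'}\le Cr^{-b}$. Moreover $(\sigma',\kappa')\in\cG_\beta$, by~\eqref{eq:rec} and because $\sigma'\in\cE_\beta$ implies $\tau\in\cE_\beta$.

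If $m\ge2$, we apply $\mathbf R(\sigma')$ with exponents $(\beta\tau,\beta\tau,0,\dots,0)$. Lemma~\ref{lem:short}\eqref{it:Z} gives the bound $Cr^{-\sigma'}s^{2\theta+2\beta\tau}M(x)^{\kappa'}$. This suffices because $2\theta+2\beta\tau=1-2\beta(1-\tau)\ge\tau$.

It remains to treat $m=1$. Write $X=X^x_s$, $Z=Z^{I_1}_s$, and $\Gamma(y)w=v^{(j)}_r(y)(w,(S_su_i)_{i\in J})$. We split
\begin{equation}\label{eq:cov}
\E[\Gamma(X)Z]=\Gamma(\E X)\,\E Z+\E\big[(\Gamma(X)-\Gamma(\E X))Z\big].
\end{equation}
Since $\kappa_\beta(b)<\kappa_\beta(\tau)$, we have $(b,\kappa)\in\cG_\beta$. Also $b\le\alpha$ and $j<n$. Hence $\mathbf R(b)$ with exponents $(b,0,\dots,0)$ and Lemma~\ref{lem:short}\eqref{it:EZ} bound the first term in~\eqref{eq:cov} by $Cr^{-b}s^\tau M(x)^\kappa$.

For the second term let $y,y',w\in E$ with $y\ne y'$, and put $d=|y-y'|_\beta$ and $N=r^{-\sigma'}(M(y)+M(y'))^{\kappa'}$. We apply $\mathbf R(\sigma')$ in two ways. The first is at order $j$, at the points $y$ and $y'$, with exponents $(\beta+\beta\nu,0,\dots,0)$. The second is at order $j+1\le n$, along the segment from $y$ to $y'$, with exponents $(\beta,\beta\nu,0,\dots,0)$, all of which are below $1/2$. The result is
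\begin{equation}\label{eq:two}
|(\Gamma(y)-\Gamma(y'))w|\le CN\min\big\{|w|_{\beta+\beta\nu},\ d\,|w|_{\beta\nu}\big\}.
\end{equation}
We claim that this implies
\begin{equation}\label{eq:hoelder}
|(\Gamma(y)-\Gamma(y'))w|\le CN\,d^\nu\,|w|_\beta .
\end{equation}
The claim is clear if $\beta=0$ or $d\ge1$. Otherwise let $\lambda=d^{1/\beta}\in(0,1)$ and write $w=(w-S_\lambda w)+S_\lambda w$. By~\eqref{eq:smooth},
\[
|w-S_\lambda w|_{\beta+\beta\nu}+d\,|S_\lambda w|_{\beta\nu}\le C\big(\lambda^{\beta\nu}+d\lambda^{\beta\nu-\beta}\big)|w|_\beta=2Cd^\nu|w|_\beta .
\]
Applying~\eqref{eq:two} to the two parts of $w$ proves~\eqref{eq:hoelder}.

By~\eqref{eq:hoelder} and Lemma~\ref{lem:short}\eqref{it:X}--\eqref{it:Z}, the second term in~\eqref{eq:cov} is bounded by
\[
Cr^{-\sigma'}M(x)^{\kappa'}\big(s^{1/2}M(x)\big)^\nu s^{1/2}=Cr^{-\sigma'}s^\tau M(x)^\kappa .
\]
This establishes~\eqref{eq:step} in the last case.
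\end{proof}

\begin{lemma}[Dyadic telescoping]\label{lem:tele}
Let $\cT$ be a finite non-empty set of pairs $(\tau,\kappa)$, each satisfying the hypotheses of Lemma~\ref{lem:step}. Let $k\le n$, $x\in E$, $\bu\in E^k$, $t\in(0,T]$, and $s_l=2^{-l}t$. Put $w_i(s)=|S_su_i|$ if $k<n$, and $w_i(s)=g_s(u_i)$ if $k=n$. Then
\begin{equation}\label{eq:tele}
|v_t^{(k)}(x)\bu|\le C\prod_{i=1}^kw_i(s_1)+C\sum_{l\ge2}\ \min_{(\tau,\kappa)\in\cT}\Big[t^{-(\tau-\theta)^+}s_l^\tau M(x)^\kappa\Big]\prod_{i=1}^kw_i(s_l).
\end{equation}
\end{lemma}

\begin{proof}
Define $\bh_s=(h^1_s,\dots,h^k_s)$ by $h^i_s=S_su_i$ if $k<n$, and by $h^i_s=Y^{\{i\}}_s(x,\bu)$ if $k=n$. In both cases $(X^x,\bh)$ is a Markov process, and $\|h^i_s\|_p\le Cw_i(s)$ by Lemma~\ref{lem:short}\eqref{it:Y}. For $r,s>0$ with $r+s\le T$ put
\[
Q_{r,s}(x,\bu)=v^{(k)}_{r+s}(x)\bu-\E\big[v^{(k)}_r(X^x_s)\bh_s\big].
\]
We expand the first term by~\eqref{eq:chain} with $\psi=v_r$, and substitute $Y^{\{i\}}_s=S_su_i+Z^{\{i\}}_s$. If $k<n$, the subtracted term is the only term of this expansion without a factor $Z$, and all terms have order at most $k\le n-1$. If $k=n$, the subtracted term is the whole contribution of the partition into singletons. Every other partition has at most $n-1$ blocks, and one of them has $\#I\ge2$, so that $Y^I=Z^I$. In both cases $Q_{r,s}(x,\bu)$ is a finite sum of terms covered by Lemma~\ref{lem:step}. It therefore obeys the bound~\eqref{eq:step} for each pair in $\cT$.

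Let $G(s)=\E[v^{(k)}_{t-s}(X^x_s)\bh_s]$. Then $G(0)=v_t^{(k)}(x)\bu$, and $G(0)-G(s_l)=Q_{t-s_l,s_l}(x,\bu)\to0$ as $l\to\infty$. For $l\ge2$ the Markov property gives
\[
G(s_l)-G(s_{l-1})=\E\big[Q_{t-2s_l,\,s_l}(X^x_{s_l},\bh_{s_l})\big].
\]
Here $t-2s_l\ge t/2$. By~\eqref{eq:step}, \eqref{eq:M}, and H\"older's inequality, this increment is bounded by a constant times the $l$-th summand in~\eqref{eq:tele}. Finally, $\mathbf R(0)$ gives $|G(s_1)|\le C\prod_iw_i(s_1)$. Adding the increments proves~\eqref{eq:tele}.
\end{proof}

\begin{theorem}\label{thm:main}
In the setting of Section~\ref{sec:setting}, let $k\le n$ and $\kappa,\delta_1,\dots,\delta_k\ge0$. Then~\eqref{eq:goal} holds in each of the following cases:
\begin{enumerate}[(i)]
\item\label{it:m1} $\sigma<1$, $(\sigma,\kappa)\in\cG_\beta$, and $(k<n$ or $\mu<\frac12)$;
\item\label{it:m2} $E=H$, $A$ is self-adjoint, $\sigma\le1$, $\mu<1$, $(\sigma,\kappa)\in\cG_\beta\cup\{(\frac12,0)\}$, and $(k<n$ or $\mu\le\frac12)$.
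\end{enumerate}
\end{theorem}

\begin{proof}
We normalize $\|\varphi\|_{C^n_b(E,\R)}\le1$ and $|u_i|_{\delta_i}=1$. In both cases~\eqref{eq:smooth} and Lemma~\ref{lem:g} give
\begin{equation}\label{eq:w}
w_i(s)\le Cs^{-\delta_i}.
\end{equation}
In particular, the first term in~\eqref{eq:tele} is at most $Ct^{-\sigma}$.

Item~\eqref{it:m1} asserts $\mathbf R(\sigma)$ for all $\sigma<1$. Since $\mathbf R(0)$ holds, it suffices to derive $\mathbf R(\sigma)$, for $\sigma\in(0,1)$, from the statements $\mathbf R(\sigma')$ with $\sigma'\le(\sigma-\theta/2)^+$. These allow us to use Lemma~\ref{lem:step} with $\tau\le\sigma+\theta/2$, and for such $\tau$ we have $t^{-(\tau-\theta)^+}\le Ct^{-\sigma}$. Let $\varepsilon\in(0,\theta/2)$ be sufficiently small.

If $\kappa>\kappa_\beta(\sigma)$, we take $\cT=\{(\sigma+\varepsilon,\kappa)\}\subseteq\cG_\beta$. The series in~\eqref{eq:tele} is then at most $Ct^{-\sigma}M(x)^\kappa\sum_ls_l^\varepsilon\le Ct^{-\sigma}M(x)^\kappa$.

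If $\kappa=\kappa_\beta(\sigma)$, then $\sigma\notin\cE_\beta$, and $\kappa_\beta$ is affine near $\sigma$ with some slope $c$. We take $\cT=\{(\sigma+\varepsilon,\kappa+c\varepsilon),(\sigma-\varepsilon,\kappa-c\varepsilon)\}\subseteq\cG_\beta$. The series is at most
\[
Ct^{-\sigma}M(x)^\kappa\sum_l\min\big\{(s_lM(x)^c)^{\varepsilon},(s_lM(x)^c)^{-\varepsilon}\big\}\le Ct^{-\sigma}M(x)^\kappa,
\]
because the sum consists of two geometric series. This proves item~\eqref{it:m1}.

We turn to item~\eqref{it:m2}. The argument just given used the $\delta_i$ only through~\eqref{eq:w}, so only $\sigma\in\{\frac12,1\}$ needs attention. Suppose first that two exponents are positive, say $\delta_1$ and $\delta_2$. By item~\eqref{it:m1} we may take $\cT=\{(\sigma,\kappa)\}$. By~\eqref{eq:w} for $i\ge3$, the series in~\eqref{eq:tele} is at most
\[
Ct^{-\sigma}M(x)^\kappa\sum_l\big[s_l^{\delta_1}w_1(s_l)\big]\big[s_l^{\delta_2}w_2(s_l)\big].
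\]
The last sum is bounded, by the Cauchy--Schwarz inequality and Lemma~\ref{lem:g}.

If only one exponent is positive, say $\delta_1$, then $\delta_1=1/2$ because $\mu<1$. In this case~\eqref{eq:chain}, Lemma~\ref{lem:short}\eqref{it:Y}, and Lemma~\ref{lem:g} directly give $|v^{(k)}_t(x)\bu|\le Cg_t(u_1)\le Ct^{-1/2}$. All cases are now covered.
\end{proof}

By composing with linear functionals, Theorem~\ref{thm:main} extends to the Banach space valued functions $\varphi$ of~\cite[Theorem~3.3]{AHJK}. The next corollary replaces the last derivative by a Lipschitz condition.

\begin{corollary}\label{cor:lip}
Let $E=H$ and $n\ge2$. Replace $C^n_b$ by $\Lip^{n-1}$ in Section~\ref{sec:setting}, let $\|\varphi\|_{\Lip^{n-1}(H,\R)}\le1$, and let the exponents be as in Theorem~\ref{thm:main}. Then
\begin{enumerate}[(i)]
\item for $k<n$ one has $|(P_t\varphi)^{(k)}(x)\bu|\le Ct^{-\sigma}M(x)^\kappa\prod_i|u_i|_{\delta_i}$, and
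\item for $k=n$ one has
\begin{multline*}
\big|\big[(P_t\varphi)^{(n-1)}(x)-(P_t\varphi)^{(n-1)}(y)\big](u_1,\dots,u_{n-1})\big|\\
\le Ct^{-\sigma}\big(M(x)+M(y)\big)^\kappa\,|x-y|_{\delta_n}\prod_{i<n}|u_i|_{\delta_i}.
\end{multline*}
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\pi_N$ be orthogonal projections of finite rank converging strongly to the identity. Let $\psi_N$ be a smooth probability density on $\pi_NH$ supported in the ball of radius $1/N$. For $f\in\{F,B,\varphi\}$ put $f_N(x)=\int f(\pi_Nx+z)\psi_N(z)\,dz$. Then $f_N\in C^n_b$, and $\|f_N\|_{C^n_b}\le2\|f\|_{\Lip^{n-1}}$ for each of the target norms in question. Thus $(F_N,B_N)$ satisfies~\eqref{eq:L} with $2L$ in place of $L$.

The maps $f_N$ are uniformly Lipschitz and converge pointwise to $f$. Gronwall's inequality and dominated convergence show that the corresponding functions $P^N_t\varphi_N$ converge pointwise to $P_t\varphi$. With $\Delta_uv=v(\cdot+u)-v$ we have
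\[
\Delta_{u_1}\cdots\Delta_{u_k}P_t^N\varphi_N(x)=\int_{[0,1]^k}(P^N_t\varphi_N)^{(k)}\big(x+\textstyle\sum_ia_iu_i\big)\bu\,da .
\]
We bound the right side by Theorem~\ref{thm:main} and let $N\to\infty$. For $k=n$ we take $u_n=y-x$. We then replace $u_i$ by $\varepsilon u_i$ for all $i\le\min\{k,n-1\}$, divide by the corresponding power of $\varepsilon$, and let $\varepsilon\to0$. Since $P_t\varphi\in C^{n-1}_b(H,\R)$, both assertions follow.
\end{proof}

\section{Uniform regularity for mollified equations}

The first corollary extends Corollary~4.2 in~\cite{AHJK} from $\sigma<1/2$ to the full range.

\begin{corollary}\label{cor:moll}
Let $E=H$, $a\in[0,1)$, $b\in[0,\frac12)$, and $\beta=\max\{b,a-\frac12\}$. Let $F\in C^n_b(H,H_{-a})$ and $B\in C^n_b(H,HS(U,H_{-b}))$. Then the conclusions of Theorem~\ref{thm:main} hold for the equations with coefficients $S_\varepsilon F$ and $S_\varepsilon B$, uniformly in $\varepsilon\in(0,T]$. Here $\varrho=1$ in general, and $\varrho=0$ if $B$ is bounded.
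\end{corollary}

\begin{proof}
We have $a\le\alpha$ and $b\le\beta$. By~\eqref{eq:smooth}, the mollified coefficients fit the setting of Section~\ref{sec:setting} with $L$ independent of $\varepsilon$.
\end{proof}

Nemytskii operators are in general not twice differentiable on $L^2$. As in~\cite{BD,HJK16}, we therefore measure the directions in $L^p$. The next corollary concerns a mollification of the equation studied in~\cite{BD},
\[
dX=\big[\partial_\xi^2X+f_1(X)+\partial_\xi f_2(X)\big]\,dt+f_3(X)\,dW,
\]
with space-time white noise and Dirichlet boundary conditions on $(0,1)$.

\begin{corollary}\label{cor:nem}
Let $H=U=L^2(0,1)$, let $A$ be the Dirichlet Laplacian, let $p\in[2n,\infty)$, $E=L^p(0,1)$, and $\beta\in(\frac14+\frac{n-1}{2p},\frac12)$. For $f_1,f_2,f_3\in C^n_b(\R,\R)$ and $\varepsilon\in(0,T]$ let $P^\varepsilon_t$ be the transition semigroup for the coefficients
\[
F_\varepsilon(x)=S_\varepsilon\big[f_1(S_\varepsilon x)+\partial_\xi f_2(S_\varepsilon x)\big],\qquad B_\varepsilon(x)u=S_\varepsilon\big[f_3(S_\varepsilon x)\,u\big].
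\]
Let the exponents be as in Theorem~\ref{thm:main}\eqref{it:m1}. Then, for all $\varphi\in C^n_b(L^p,\R)$, $\varepsilon,t\in(0,T]$, and $x,u_1,\dots,u_k\in L^p$,
\[
\big|\big(P^\varepsilon_t(\varphi\circ S_\varepsilon)\big)^{(k)}(x)\bu\big|\le C\|\varphi\|_{C^n_b(L^p,\R)}\,t^{-\sigma}(1+\|x\|_{L^p})^\kappa\prod_{i=1}^k\|(1-A)^{-\delta_i}u_i\|_{L^p}.
\]
If $f_3$ is bounded, the factor $(1+\|x\|_{L^p})^\kappa$ can be omitted.
\end{corollary}

\begin{proof}
Put $\eta=1$, $q=p/n\ge2$, and $d=\frac{n-1}{2p}=\frac12(\frac1q-\frac1p)$. The Dirichlet heat kernel satisfies
\[
|G_t(\xi,\zeta)|+t^{1/2}|\partial_\zeta G_t(\xi,\zeta)|\le Ct^{-1/2}e^{-c(\xi-\zeta)^2/t}.
\]
Let $m_w$ denote multiplication by $w$. Young's inequality and the square function description of $\gamma(L^2,L^p)$ give
\begin{gather*}
\|S_tw\|_{L^p}+t^{1/2}\|S_t\partial_\xi w\|_{L^p}\le Ct^{-d}\|w\|_{L^q},\\
\|S_tm_w\|_{\gamma(U,E)}\le C\Big\|\int_0^1G_t(\cdot,\zeta)^2w(\zeta)^2\,d\zeta\Big\|_{L^{p/2}}^{1/2}\le Ct^{-1/4-d}\|w\|_{L^q}.
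\end{gather*}
The operator $(1-A)^{-b}$ is a multiple of $\int_0^\infty t^{b-1}e^{-t}S_t\,dt$. Since $\alpha>\frac12+d$ and $\beta>\frac14+d$, the maps $w\mapsto w$ and $w\mapsto\partial_\xi w$ are bounded from $L^q$ to $E_{-\alpha}$, and $w\mapsto m_w$ is bounded from $L^q$ to $\gamma(U,E_{-\beta})$.

The operator $S_\varepsilon$ maps $H$ boundedly into $C([0,1])$, so $x\mapsto f_i(S_\varepsilon x)$ belongs to $C^n_b(H,C([0,1]))$. By H\"older's inequality its norm in $C^n_b(L^p,L^q)$ is bounded independently of $\varepsilon$. Hence $(F_\varepsilon,B_\varepsilon)$ fits the setting of Section~\ref{sec:setting} with $L$ independent of $\varepsilon$, and with $\varrho=0$ if $f_3$ is bounded. Theorem~\ref{thm:main}, applied to $\varphi\circ S_\varepsilon\in C^n_b(H,\R)$, gives the assertion.
\end{proof}

\section{Counterexamples outside the range}\label{sec:counter}

In this section $E=H$ and $\eta=1$; the choice of $\eta$ does not affect the finiteness of $\cS$. We fix $T,n,k,\kappa$ and the exponents, ordered so that $\delta_1=\mu$. A \emph{counterexample} is a system with coefficients in $\bigcap_mC^m_b$ and $\cS=\infty$. We call a sequence of operators $A_N$ on finite dimensional Hilbert spaces \emph{uniformly analytic} if the norms $\|e^{zA_N}\|$, taken on the complexifications, are bounded uniformly in $N$ and in $|\arg z|\le\pi/4$.

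\begin{lemma}[Direct sums]\label{lem:sum}
Let $(H_N,U_N,A_N,F_N,B_N)$ be finite dimensional systems with $(A_N)$ uniformly analytic, $F_N(0)=0$, and $B_N(0)=0$. Assume that, for every $m$, the $C^m_b$-norms of $F_N$ and $B_N$ are bounded in $N$, and that the quantities~\eqref{eq:S} of these systems are unbounded. Then their orthogonal direct sum is a counterexample.
\end{lemma}

\begin{proof}
The operator $\bigoplus_NA_N$ generates a bounded analytic semigroup. Let $F(x)=(F_N(x_N))_N$. For every $j\ge1$,
\[
\sum_N\big\|F_N^{(j)}(x_N)(u_{1,N},\dots,u_{j,N})\big\|^2\le C_j\sum_N\prod_{i=1}^j\|u_{i,N}\|^2\le C_j\prod_{i=1}^j\|u_i\|^2 .
\]
Together with $F_N(0)=0$ and Taylor's formula, this shows $F\in\bigcap_mC^m_b$. The same argument applies to the block diagonal map $B$, since squared Hilbert--Schmidt norms add. Test functions that depend on one summand show that $\cS$ is at least the corresponding quantity of each summand.
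\end{proof}

The next lemma reduces most counterexamples to a computation with the linear flow. A \emph{probe of order $m\in\{1,\dots,k\}$} consists of a finite dimensional Hilbert space $V$, a diagonalizable operator $A_V$ with eigenvalues in $(-\infty,0]$, a polynomial $q\colon V\to\R$ with $q(0)=0$, and vectors $z,u_1,\dots,u_m\in V$. We require that, for every $s\ge0$,
\[
q\big(e^{sA_V}(z+a_1u_1+\dots+a_mu_m)\big)
\]
be homogeneous of degree $m$ in $a\in\R^m$. We write $f(s)$ for the coefficient of $a_1\cdots a_m$, and we put $D=\prod_{i\le m}|u_i|_{\delta_i}$. A sequence of probes is \emph{bounded} if the operators $A_V$ are uniformly analytic, and $\|z\|$, the degree of $q$, and the norms of the derivatives of $q$ at $0$ are bounded.

\begin{lemma}\label{lem:probe}
A counterexample exists if some bounded sequence of probes of order $m$ satisfies one of the following conditions:
\begin{enumerate}[(a)]
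\item\label{it:a} $m=k$ and $|\int_0^Tf(s)\,ds|/D\to\infty$;
\item\label{it:b} $m=k$, $\kappa=0$, and $\|f\|_{L^2(0,T)}/D\to\infty$;
\item\label{it:c} $m=1$, $k=n$, and $\|f\|_{L^2(0,T)}/D\to\infty$.
\end{enumerate}
Its generator is self-adjoint if all $A_V$ are. In cases~\eqref{it:a} and~\eqref{it:c}, $B$ can be taken bounded.
\end{lemma}

\begin{proof}
All orbits $e^{sA_V}z$ lie in balls of a fixed radius. We multiply $q$ by a smooth cut-off function of $\|\cdot\|_V^2$ which equals $1$ on a larger ball. This does not change $q$ near the orbits, and it makes the derivatives of $q$ of each order uniformly bounded. By Lemma~\ref{lem:sum} it is enough to attach a suitable finite dimensional system to each probe.

In case~\eqref{it:a} we use the system $dz_t=A_Vz_t\,dt$, $d\zeta_t=q(z_t)\,dt$ on $V\times\R$, with $\varphi=\zeta$. Then $(P_T\varphi)^{(k)}(z,0)\bu=\int_0^Tf(s)\,ds$, and the claim follows.

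In the other two cases write $\|f\|$ for the norm in $L^2(0,T)$. The function $f$ is a linear combination of exponentials $e^{-c_1s},\dots,e^{-c_ds}$ with $c_j\ge0$. On $V\times\R^d\times\R^3$, with a scalar Brownian motion $W$, consider
\begin{gather*}
dz_t=A_Vz_t\,dt,\qquad d\xi^j_t=-c_j\xi^j_t\,dt,\qquad dw_t=0,\\
dy_t=d^{-1/2}\sum_{j=1}^d\xi^j_t\,dW_t,\qquad d\zeta_t=q(z_t)\,dW_t .
\end{gather*}
Let $\omega\ge1$. As initial value $x$ we take $z_0=z$ and $y_0=\zeta_0=w_0=0$, with $\xi_0$ proportional to $1/\omega$ and such that $d^{-1/2}\sum_j\xi^j_s=f(s)/(\omega\|f\|)$. Then $\omega y_T=\|f\|^{-1}\int_0^Tf\,dW$ is standard normal. The functions
\[
\varphi=\omega^{-n}\sin(\omega y)\,\sin(\omega\zeta)\,\cos\big(\omega w-(k-m)\tfrac\pi2\big)
\]
are bounded in $C^n_b$, uniformly in $\omega\ge1$. For $m<i\le k$ let $u_i$ be the unit vector of the coordinate $w$, so that $|u_i|_{\delta_i}=1$.

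If $z$ is replaced by $z+\sum_{i\le m}a_iu_i$ with small $a$, then $\zeta_T$ is homogeneous of degree $m$ in $a$, and the coefficient of $a_1\cdots a_m$ is $\int_0^Tf\,dW$. Therefore
\[
(P_T\varphi)^{(k)}(x)\bu=\omega^{k-m+1-n}\,\E\Big[\sin(\omega y_T)\int_0^Tf\,dW\Big]=\omega^{k-m+1-n}e^{-1/2}\|f\| .
\]
In case~\eqref{it:b} we take $\omega=1$; the size of $x$ is irrelevant because $\kappa=0$. In case~\eqref{it:c} the exponent of $\omega$ vanishes, and we take $\omega$ so large that $\|\xi_0\|\le1$. In both cases the quantities~\eqref{eq:S} are unbounded.

Finally, in case~\eqref{it:c} the diffusion coefficient of the direct sum depends only on the coordinates $(z,\xi)$ of the summands. These follow the linear flow and stay in a fixed ball for the initial values used above. Multiplying $B$ by a cut-off function of their squared norm makes $B$ bounded and leaves the computed derivatives unchanged.
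\end{proof}

\begin{lemma}[Self-adjoint generators]\label{lem:sa}
If $\sigma>1$, or $\mu\ge1$, or $k=n$ and $\mu>1/2$, then there is a counterexample with self-adjoint $A$ and bounded $B$.
\end{lemma}

\begin{proof}
Take $V=\R$, $A_V=-\lambda$, $q(x)=x^m/m!$, $z=0$, and $u_i=1$. Then $f(s)=e^{-m\lambda s}$ and $D\le\lambda^{-(\delta_1+\dots+\delta_m)}$. Let $\lambda\to\infty$. Lemma~\ref{lem:probe}\eqref{it:a} applies if $\sigma>1$, and Lemma~\ref{lem:probe}\eqref{it:c} applies if $k=n$ and $\mu>1/2$.

The remaining case is $\delta_1=\sigma=1$. On $\R^N$ let $\Lambda$ be diagonal with entries $\lambda_j=2^j$, and let $e=N^{-1/2}(1,\dots,1)$. Let $\Theta_{ij}=1/(j-i)$ for $i\ne j$, and $\Theta_{ii}=0$. Hilbert's inequality gives $\|\Theta\|\le\pi$. On $V=\R^N\times\R^N\times\R$ take
\begin{gather*}
A_V=-(\Lambda\oplus\Lambda\oplus0),\qquad q(x_1,x_2,x_3)=\langle x_1,\Theta x_2\rangle\,x_3^{k-1}/(k-1)!,\\
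z=(e,0,0),\qquad u_1=(0,\Lambda e,0),\qquad u_2=\dots=u_k=(0,0,1).
\end{gather*}
This is a bounded sequence of probes of order $k$ with $D\le1$. Pairing the terms $(i,j)$ and $(j,i)$, we find
\[
\int_0^Tf(s)\,ds=\frac1N\sum_{i<j}\frac{1-e^{-(\lambda_i+\lambda_j)T}}{j-i}\cdot\frac{\lambda_j-\lambda_i}{\lambda_j+\lambda_i}\ge\frac{1-e^{-T}}{3N}\sum_{l=1}^{N-1}\frac{N-l}{l}\longrightarrow\infty .
\]
Thus Lemma~\ref{lem:probe}\eqref{it:a} applies again.
\end{proof}

\begin{lemma}[Endpoints for general generators]\label{lem:end}
A counterexample exists if $\sigma=1$, if $k=n$ and $\mu=1/2$, or if $(\sigma,\kappa)=(\frac12,0)$. In the first two cases $B$ can be taken bounded.
\end{lemma}

\begin{proof}
In the three cases let $(m,p)$ be $(k,1)$, $(1,2)$, and $(k,2)$, respectively. Then $\delta_1+\dots+\delta_m=1/p$. By Lemma~\ref{lem:probe} it suffices to find a bounded sequence of probes of order $m$ with $(\int_0^Tf^p\,ds)^{1/p}/D\to\infty$.

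Fix $\varepsilon\in(0,\frac1{4k})$. We use Babenko's conditional basis $e_j(\xi)=e^{\mathrm ij\xi}$ in $L^2((-\pi,\pi),c|\xi|^{1-2\varepsilon}d\xi)$, with $c$ chosen so that $\|e_j\|=1$. The Gram matrix is real, so the real span $V_N$ of $e_1,\dots,e_N$ is a real Hilbert space whose complexification is the complex span. The vector $h=e_1+\dots+e_N$ satisfies
\[
\|h\|^2\le C\int_0^\pi\min\{N^2,\xi^{-2}\}\,\xi^{1-2\varepsilon}\,d\xi\le CN^{2\varepsilon}.
\]
The weight belongs to the Muckenhoupt class $A_2$, so the Fourier partial sum operators are uniformly bounded on this space (Hunt, Muckenhoupt \& Wheeden~\cite{HMW}). By summation by parts, an operator $e_j\mapsto a_je_j$ on the complex span has norm at most
\begin{equation}\label{eq:mult}
C\Big(|a_N|+\sum_{j<N}|a_{j+1}-a_j|\Big),
\end{equation}
with $C$ independent of $N$.

Let $\Lambda e_j=R^je_j$, where $R\ge2$ is chosen below. On $V=V_N^4$ take
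\begin{gather*}
A_V=-(\Lambda\oplus2\Lambda\oplus\Lambda\oplus2\Lambda),\qquad q(x_1,x_2,x_3,x_4)=\langle x_1-x_2,x_3-x_4\rangle^m/m!,\\
z=N^{-\varepsilon}(h,h,0,0),\qquad u_i=(0,0,\Lambda^{\delta_i}h,\Lambda^{\delta_i}h).
\end{gather*}
For $|\arg\zeta|\le\pi/4$ the function $\lambda\mapsto e^{-\zeta\lambda}$ has total variation at most $\sqrt2$ on $(0,\infty)$. By~\eqref{eq:mult} these probes form a bounded sequence for any choice of $R=R(N)$. The functions $(\lambda/(1+\lambda))^{\delta_i}$ and $(\lambda/(1+2\lambda))^{\delta_i}$ are monotone with values in $[0,1]$, so~\eqref{eq:mult} also gives $D\le CN^{m\varepsilon}$.

With $\phi_\delta(r)=r^\delta(e^{-r}-e^{-2r})$ we have
\[
s^{1/p}f(s)=N^{-m\varepsilon}\prod_{i=1}^m\ \sum_{j,l=1}^N\langle e_j,e_l\rangle\,\phi_0(R^js)\,\phi_{\delta_i}(R^ls).
\]
We raise this to the power $p$, expand, and integrate over $(0,T)$ against $ds/s$. Let $R\to\infty$ with $N$ fixed. Since $0\le\phi_\delta(r)\le C\min\{r,1/r\}$, every term containing two different indices tends to $0$ by dominated convergence. Each of the $N$ remaining terms tends to $N^{-pm\varepsilon}c_0$, where
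\[
c_0=\int_0^\infty\prod_{i=1}^m\big(\phi_0(r)\phi_{\delta_i}(r)\big)^p\,\frac{dr}r>0 .
\]
We can therefore choose $R=R(N)$ with $\int_0^Tf^p\,ds\ge\frac12c_0N^{1-pm\varepsilon}$. Then $(\int_0^Tf^p\,ds)^{1/p}/D$ is at least a positive multiple of $N^{1/p-2m\varepsilon}$, which tends to infinity.
\end{proof}

It remains to show that the growth in $x$ cannot be reduced. The example is a cascade with one level for each positive term in~\eqref{eq:kappa}.

\begin{lemma}[Growth in the state variable]\label{lem:cascade}
Let $\beta\in[0,\frac12)$ and $0\le\kappa<\kappa_\beta(\sigma)$. There is a sequence of finite dimensional systems with self-adjoint $A\le0$, $F=0$, and $B(0)=0$, along which $\|B\|_{C^m_b(H,HS(U,H_{-\beta}))}$ is bounded for every $m$ and $\cS\to\infty$.
\end{lemma}

\begin{proof}
Let $j\ge1$ be the number of positive terms in~\eqref{eq:kappa}; for $\beta=0$ we have $j=1$. For large $R$ put $\lambda_0=1$ and $\lambda_l=R^2\lambda_{l-1}^{2\beta}$ for $1\le l\le j$. Then
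\begin{equation}\label{eq:lambda}
\lambda_l\ge2\lambda_{l-1},\qquad\lambda_j^\sigma=R^{\,j+\kappa_\beta(\sigma)}.
\end{equation}
Let $W^1,\dots,W^j$ be independent Brownian motions. We use Euclidean coordinates $\xi_1,\dots,\xi_j$, $y_0,\dots,y_{j-1}$, and $\zeta_0,\dots,\zeta_j$. Put $q_l=\sin(y_l)\sin(\zeta_l)$ for $l<j$, and $q_j=\sin(\zeta_j)^k/k!$. The system consists of $d\zeta_j=-\lambda_j\zeta_j\,dt$ and, for $1\le l\le j$,
\begin{align*}
d\xi_l&=-\lambda_l\xi_l\,dt,\\
dy_{l-1}&=-\lambda_{l-1}y_{l-1}\,dt+\lambda_{l-1}^\beta\,\xi_l\,dW^l,\\
d\zeta_{l-1}&=-\lambda_{l-1}\zeta_{l-1}\,dt+\lambda_{l-1}^\beta\,q_l\,dW^l .
\end{align*}
The norm of $H_{-\beta}$ compensates the factors $\lambda_{l-1}^\beta$, so the norms of $B$ are bounded as stated. Let $\varphi=q_0$. Let $x$ have $\xi_l=R$ for all $l$ and all other coordinates zero. Let every $u_i$ be the unit vector of the coordinate $\zeta_j$.

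We denote by a dot the $k$-th derivative at $x$ with respect to the initial value of $\zeta_j$. By downward induction on $l$, the processes $q_l$ and $\zeta_{l-1}$ vanish at $x$ together with their derivatives of order less than $k$. Hence $\dot q_j(t)=e^{-k\lambda_jt}$ and
\[
\dot\zeta_{l-1}(t)=\lambda_{l-1}^\beta\int_0^te^{-\lambda_{l-1}(t-r)}\dot q_l(r)\,dW^l_r,\qquad\dot q_{l-1}=\sin(y_{l-1})\,\dot\zeta_{l-1}.
\]
The process $\dot q_l$ depends only on $W^{l+1},\dots,W^j$. Given these, the pair $(y_{l-1}(t),\dot\zeta_{l-1}(t))$ is centered Gaussian. The variance $b_l(t)$ of its first component is deterministic and at most $\lambda_{l-1}^{2\beta}R^2/(2\lambda_l)=1/2$. A centered Gaussian pair satisfies $\E[\sin(G_1)G_2]=\exp(-\frac12\E G_1^2)\,\E[G_1G_2]$. Since $\lambda_{l-1}^{2\beta}R=\lambda_l/R$, the functions $c_l(t)=\E\,\dot q_l(t)$ obey
\[
c_{l-1}(t)=\frac{e^{-b_l(t)/2}}{R}\int_0^te^{-2\lambda_{l-1}(t-r)}\,\lambda_le^{-\lambda_lr}\,c_l(r)\,dr .
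\]
In particular, all $c_l$ are non-negative.

Let $J_l=[T/(2\lambda_l),T/\lambda_l]$. We claim that $c_l\ge cR^{l-j}$ on $J_l$, with $c>0$ independent of $R$. This is clear for $l=j$. If $t\in J_{l-1}$, then $J_l\subseteq[0,t]$ by~\eqref{eq:lambda}, and restricting the last integral to $J_l$ carries the claim from $l$ to $l-1$. Consequently
\[
(P_T\varphi)^{(k)}(x)\bu=c_0(T)\ge cR^{-j}.
\]
Moreover $\|x\|=R\sqrt j$ and $\prod_i|u_i|_{\delta_i}\le\lambda_j^{-\sigma}$. By~\eqref{eq:lambda}, $\cS$ is at least a positive multiple of $R^{\kappa_\beta(\sigma)-\kappa}$, which tends to infinity with $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
Sufficiency is Theorem~\ref{thm:main} with $E=H$ and $\beta=0$. We take $\varrho=1$ for items~\eqref{it:general} and~\eqref{it:sa}, and $\varrho=0$ for item~\eqref{it:bounded}.

Lemma~\ref{lem:cascade} with $\beta=0$ and Lemma~\ref{lem:sum} show that $\kappa\ge2\sigma-1$ is necessary, even for self-adjoint $A$. Lemma~\ref{lem:sa} shows that the other conditions in item~\eqref{it:sa} are necessary. Lemma~\ref{lem:end} excludes the three boundary cases in item~\eqref{it:general}. The counterexamples for the conditions that do not involve $\kappa$ have bounded $B$, which gives necessity in item~\eqref{it:bounded}.
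\end{proof}

The same examples show how sharp Theorem~\ref{thm:main} is for $\beta>0$ and $\varrho=1$. In Lemma~\ref{lem:cascade}, take the direct sum of the generators and let $B$ act on one summand at a time. This shows that Theorem~\ref{thm:main} fails for $\kappa<\kappa_\beta(\sigma)$. The examples of Lemmas~\ref{lem:sa} and~\ref{lem:end} fit Section~\ref{sec:setting} for every $\beta$. Hence the conditions of Theorem~\ref{thm:main} are necessary and sufficient for all $\beta<1/4$. For $\beta\ge1/4$ the only cases left undecided are those with $\kappa=\kappa_\beta(\sigma)$ and $\sigma$ in the finite set $\cE_\beta\setminus\{\frac12\}$.

\begin{thebibliography}{99}
\small

\bibitem{AHJK} A.~Andersson, M.~Hefter, A.~Jentzen, and R.~Kurniawan. Regularity properties for solutions of infinite dimensional Kolmogorov equations in Hilbert spaces. \emph{Potential Anal.} 50 (2019), 347--379. Numbering as in arXiv:1611.00858.

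\bibitem{AJKW} A.~Andersson, A.~Jentzen, R.~Kurniawan, and T.~Welti. On the differentiability of solutions of stochastic evolution equations with respect to their initial values. \emph{Nonlinear Anal.} 162 (2017), 128--161. arXiv:1611.00856.

\bibitem{BC} J.-B.~Baillon and Ph.~Cl\'ement. Examples of unbounded imaginary powers of operators. \emph{J. Funct. Anal.} 100 (1991), 419--434.

\bibitem{BD} C.-E.~Br\'ehier and A.~Debussche. Kolmogorov equations and weak order analysis for SPDEs with nonlinear diffusion coefficient. \emph{J. Math. Pures Appl.} 119 (2018), 193--254. arXiv:1703.01095.

\bibitem{CHLW} C.~Chen, J.~Hong, Z.~Lei, and X.~Wang. Weak convergence orders for a fully discrete approximation of semilinear stochastic PDEs driven by multiplicative Gaussian and Poisson noise. arXiv:2611.13467.

\bibitem{DZ02} G.~Da Prato and J.~Zabczyk. \emph{Second Order Partial Differential Equations in Hilbert Spaces}. Cambridge University Press, 2002.

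\bibitem{DZ14} G.~Da Prato and J.~Zabczyk. \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed. Cambridge University Press, 2014.

\bibitem{D11} A.~Debussche. Weak approximation of stochastic partial differential equations: the nonlinear case. \emph{Math. Comp.} 80 (2011), 89--117.

\bibitem{Haak} B.~H.~Haak. The Weiss conjecture and weak norms. \emph{J. Evol. Equ.} 12 (2012), 855--861. arXiv:1206.5109.

\bibitem{HJK16} M.~Hefter, A.~Jentzen, and R.~Kurniawan. Weak convergence rates for numerical approximations of stochastic partial differential equations with nonlinear diffusion coefficients in UMD Banach spaces. arXiv:1612.03209.

\bibitem{HJK17} M.~Hefter, A.~Jentzen, and R.~Kurniawan. Counterexamples to regularities for the derivative processes associated to stochastic evolution equations. arXiv:1703.09198.

\bibitem{Henry} D.~Henry. \emph{Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Mathematics 840, Springer, 1981.

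\bibitem{HMW} R.~Hunt, B.~Muckenhoupt, and R.~Wheeden. Weighted norm inequalities for the conjugate function and Hilbert transform. \emph{Trans. Amer. Math. Soc.} 176 (1973), 227--251.

\bibitem{KP} S.~Kwapie\'n and A.~Pe{\l}czy\'nski. The main triangle projection in matrix spaces and its applications. \emph{Studia Math.} 34 (1970), 43--68.

\bibitem{LM} C.~Le Merdy. The Weiss conjecture for bounded analytic semigroups. \emph{J. London Math. Soc.} (2) 67 (2003), 715--738.

\bibitem{NVW} J.~van Neerven, M.~Veraar, and L.~Weis. Stochastic integration in Banach spaces -- a survey. In \emph{Stochastic Analysis: A Series of Lectures}, Progress in Probability 68, Birkh\"auser, 2015, 297--332.

\bibitem{ZZC} M.~Zhang, Y.~Zou, and Y.~Cao. Optimal order weak error estimates of a full discretization to stochastic Allen--Cahn equation with Nemytskii type diffusions. arXiv:2611.37354.

\bibitem{ZZLC} M.~Zhang, Y.~Zou, Z.~Liu, and Y.~Cao. Weak error estimates for spectral Galerkin approximation of superlinear SPDEs with multiplicative noise. arXiv:2612.40373.

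\end{thebibliography}
\end{document}
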